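\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{\mathfrak A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\hil}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
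\numberwithin{equation}{section}

\begin{document}

\title{The Bisognano-Wichmann property on a lattice\\ implies integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the entanglement Hamiltonian of a half-infinite spin chain can be the lattice boost only if the nearest neighbour interaction comes from a solution of the Yang-Baxter equation. If the state has the Reeh-Schlieder property, this solution is also crossing-unitary. In any dimension and for any finite range, even an asymptotic form of the Bisognano-Wichmann property forces the energy current to be conserved and the boost to generate commuting local charges. The proof compares modular groups with boosts, as Dybalski and Morinelli do for massless quantum fields.
\end{abstract}

\section{Introduction}

The Bisognano-Wichmann (B-W) theorem identifies the vacuum modular group of a wedge algebra in a Wightman theory with the boosts preserving the wedge \cite{BW76}. The resulting formula can be written down also for a quantum spin system with Hamiltonian $H=\sum_x h_x$. There it says that the ground state, reduced to the half-space $x_1\geq 1$, has the formal density matrix
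\begin{equation}\label{ansatz}
\rho\propto e^{-\beta B},\qquad B=\sum_{x_1\geq 1} x_1\, h_x .
\end{equation}
This ansatz was proposed in \cite{DVZ18} as a way to simulate entanglement Hamiltonians of general lattice models. It has been tested numerically in one and two dimensions \cite{GMCD18,GKM26}, and it guides the analysis of experiments \cite{Jo23}. A review is given in \cite{DEFV22}.

Although a lattice has no Lorentz symmetry, (\ref{ansatz}) is sometimes exact. In solvable models such as the Ising and XYZ chains, $B$ generates Baxter's corner transfer matrix \cite{Ba82} and shifts the spectral parameter of the row transfer matrices \cite{Te82,Th86}. The corner transfer matrix method then leads to (\ref{ansatz}) \cite{PKL99}, and for free fermion chains of this kind the outcome can be checked explicitly. For other models the evidence is numerical. This leaves the question whether (\ref{ansatz}) can be exact for a model which is not integrable, or at least become exact far from the cut. The obvious algebraic test gives no obstruction, since a translation changes $B$ by $H$ for \emph{every} Hamiltonian, just as in the Poincar\'e algebra. Moreover, (\ref{ansatz}) is asserted for one value of $\beta$, so there is no high temperature expansion to compare. To our knowledge, no general necessary condition on $h$ has been proved.

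Here we answer both parts of the question in the negative. Suppose that the entanglement Hamiltonian of a translation invariant state agrees with $\beta B$ up to terms of strength $O(n^{-1-\eta})$ at distance $n$ from the cut. We show that the energy current is then conserved and that $B$ generates a sequence of commuting local charges. This holds in any dimension, and it rules out (\ref{ansatz}) for the spin one Heisenberg chain and for the Heisenberg, XY and transverse Ising models in two or more dimensions. For nearest neighbour chains we obtain an $R$-matrix. If (\ref{ansatz}) holds exactly, this $R$-matrix continues analytically to a strip of height $\beta/2$, and under the Reeh-Schlieder property it satisfies crossing-unitarity on the upper edge. Thus the structure from which the corner transfer matrix method starts is forced by its conclusion.

Our approach is related to the work of Dybalski and Morinelli \cite{DM20}, which builds on \cite{Mo18}. They compare modular groups and boosts on nets of standard subspaces through their commutation relations with translations. Their modularity condition says that the operation leading to the opposite wedge belongs to the von Neumann algebra generated by the translations and the stabilizer of the wedge, so that it inherits their commutation relations. We make the comparison in the opposite direction: the modular group is known, and the commutation relations of the boosted translations are to be found. The modularity condition resembles the fact that the translation reflected to the opposite half-space is an analytic continuation of the boosted translations, and hence lies in their bicommutant, see (\ref{MC}). This continuation is provided by a theorem of Borchers and Araki-Zsid\'o \cite{Bo95,AZ05}. The main new step is to test it on observables at distance $n$ from the cut, for modular times of order $1/n$. The energy current then appears at order $n^{-2}$.

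Closest in spirit is a theorem of Correa da Silva and Lechner \cite{CL23}, who derive the Yang-Baxter equation and crossing symmetry from the separating property of the vacuum of a twisted Fock space. There the two-particle operator is given from the outset, whereas we have to construct it. For nearest neighbour chains, conservation of the energy current is Reshetikhin's condition \cite{KS82,Ke92,GM95}. That it implies commutativity of all the higher charges is due to Hokkyo \cite{Ho25}; we include a proof in the form we need. We also include a short passage from this condition to a local $R$-matrix (Proposition~\ref{formal}), for which we claim no priority.

The plan is the following. Sect.~\ref{framework} contains the definitions and the results, and Sect.~\ref{prelim} collects facts on standard subspaces, locality and local charges. Conservation laws are derived in Sect.~\ref{charges}. The $R$-matrix and its crossing property are the subject of Sect.~\ref{YB}. Two computations are deferred to the appendices.

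\section{Framework and results}\label{framework}

\subsection{Spin systems and the Bisognano-Wichmann property}

We attach a copy of the matrix algebra $M_d$, $d\geq2$, to each site of $\ZZ^\nu$. Let $\A(\La)$ be the $C^*$-algebra of a region $\La$, let $\A:=\A(\ZZ^\nu)$, and let $\A_\loc$ be the union of the $\A(\La)$ with $\La$ finite. The normalized trace is $\tr$, the translations are $\tau_x$, and $\tau:=\tau_{e_1}$.

We fix an energy density $h=h^*\in\A_\loc$ and put $h_x:=\tau_x(h)$. For $a\in\A_\loc$ we define derivations of $\A_\loc$ by
\begin{equation}
\de_a(A):=i\sum_x[\tau_x(a),A],\qquad \de_B(A):=i\sum_x x_1[h_x,A].
\end{equation}
Thus $\de_h$ generates the time evolution, $\de_B$ is the lattice boost, and
\begin{equation}\label{shift}
\tau_x^{-1}\de_B\tau_x=\de_B+x_1\de_h .
\end{equation}
We speak of a \textbf{nearest neighbour chain} if $\nu=1$ and $h\in\A(\{0,1\})=M_d\otimes M_d$.

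Let $\om$ be a translation invariant state. We regard $\A$ as acting on its GNS space $\hil$, with cyclic vector $\Om$. The unitary $S$ given by $SA\Om=\tau(A)\Om$ extends $\tau$ to all bounded operators. We set
\[
\A_+:=\A(\{x_1\geq1\}),\qquad \M:=\A_+'',\qquad \hil_+:=\overline{\M\Om}.
\]
Suppose that $\Om$ is separating for $\M$, as is the case whenever $\om|_{\A_+}$ is a KMS state. Let $\De$ and $J$ be the modular operator and conjugation of $(\M,\Om)$ on $\hil_+$. Given $\beta>0$, we define the rescaled modular group of $\M$ by
\[
\al_t(A)\Om:=\De^{-it/\beta}A\Om,\qquad A\in\M,
\]
and call its $\sigma$-weak generator $\de_\om$. The precise meaning of (\ref{ansatz}) is that $\de_\om$ is the boost.

\begin{definition}\label{BW}
Let $\om$ be a translation invariant state for which $\Om$ is separating for $\M$.
\begin{enumerate}
\item[(a)] $\om$ has the \textbf{asymptotic B-W property} for $(h,\beta)$ if there are $C,\eta>0$ such that, for all large $n$ and all finite $\La\subset\{x_1\geq n\}$, the algebra $\A(\La)$ lies in the domain of $\de_\om$ and
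\begin{equation}\label{asymptotic}
\|\de_\om(A)-\de_B(A)\|\leq C\,n^{-1-\eta}\,|\La|\,\|A\|,\qquad A\in\A(\La).
\end{equation}
\item[(b)] For a nearest neighbour chain, $\om$ has the \textbf{B-W property} for $(h,\beta)$ if every local $A\in\A_+$ lies in the domain of $\de_\om$ and $\de_\om(A)=\de_B(A)$.
\end{enumerate}
\end{definition}

Clearly (b) implies (a). Condition (a) leaves room for arbitrary changes of the entanglement Hamiltonian near the cut. It also covers offsets: replacing $h$ by $h+k-\tau(k)$, with $k=k^*$ local, keeps $\de_h$ and adds $\de_k$ to $\de_B$. We do not assume that $\om$ is pure, a factor state or a ground state. We say that $\om$ has the \textbf{Reeh-Schlieder property} if $\hil_+=\hil$.

\subsection{Integrability}

Let $\g:=\{\de_a : a\in\A_\loc\}$ be the space of translation invariant local charges. It is a Lie algebra, because $[\de_a,\de_b]=\de_{\de_a(b)}$. Following \cite{Te82}, we set
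\begin{equation}
q_0:=\de_h,\qquad q_{k+1}:=[\de_B,q_k].
\end{equation}
Antisymmetrizing the double sum in $[\de_B,\de_h]$ gives
\begin{equation}\label{current}
q_1=\de_p,\qquad p:=\frac i2\sum_y y_1[h_y,h].
\end{equation}
Up to a sign, $p$ is the density of the energy current in the first direction. For a general $h$ this current is not conserved, and $q_2$ is not translation invariant.

\begin{definition}\label{YBdef}
A nearest neighbour chain is \textbf{Yang-Baxter integrable} if there is a real analytic function $R$, defined near $0\in\RR$ and with unitary values in $M_d\otimes M_d$, such that $R(0)=1$, $R'(0)=i(h-\tr h)$, $R(t)R(-t)=1$ and
\begin{equation}\label{YBE}
R_{12}(s)R_{23}(s+t)R_{12}(t)=R_{23}(t)R_{12}(s+t)R_{23}(s).
\end{equation}
\end{definition}

Our first main result is the following.

\begin{theorem}\label{main1}
Suppose that some state has the asymptotic B-W property for $(h,\beta)$. Then all $q_k$ belong to $\g$ and commute with each other. In particular, the energy current is conserved. If $h$ defines a nearest neighbour chain, this chain is Yang-Baxter integrable.
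\end{theorem}
\begin{proof}
Combine Propositions~\ref{conservation}, \ref{hierarchy} and \ref{formal}.
\end{proof}

The exact B-W property gives more. For $T\in M_d\otimes M_d$ we define the crossed matrix $T^\times$, the vertex $T$ turned by a right angle, by
\begin{equation}\label{crossed}
\langle a\,b|T^\times|a'\,b'\rangle:=\langle b\,b'|T|a\,a'\rangle .
\end{equation}

\begin{theorem}\label{main2}
Suppose that a state $\om$ of a nearest neighbour chain has the B-W property for $(h,\beta)$. Then:
\begin{enumerate}
\item[(i)] There is a function $R$ as in Definition~\ref{YBdef} on the whole real line.
\item[(ii)] There is a bounded continuous function $\widehat R$ on the strip $0\leq\im z\leq\beta/2$, analytic in the interior, with $\widehat R(0)\neq0$ and $\widehat R(t)\in\CC R(t)$ for all real $t$.
\item[(iii)] If $\om$ has the Reeh-Schlieder property, then $\widehat R(t+i\beta/2)^\times$ is a scalar multiple of a unitary for all real $t$, and it is non-zero for almost all $t$.
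\end{enumerate}
\end{theorem}
\begin{proof}
Combine Propositions~\ref{Rmatrix}, \ref{continuation} and \ref{crossing}.
\end{proof}

The extra assumption in (iii) is needed, as one sees from $h=0$ and $\om=\tr$.

For nearest neighbour chains, $[q_0,q_1]=0$ is Reshetikhin's condition: the operator $[h_0+h_1,[h_0,h_1]]$ must be of the form $Y-\tau(Y)$. It fails, for instance, for the spin one Heisenberg chain \cite{Ke92}. In higher dimensions we obtain:

\begin{corollary}\label{examples}
Let $\nu\geq2$ and $h=U_0+\frac12\sum_{|e|=1}V_{0,e}$, with one-site and two-site terms of one of the following forms:
\begin{enumerate}
\item[(i)] $V=\sum_{a=1}^3J_a\, s^a\otimes s^a$, where $s^a$ are spin matrices of any non-zero spin, at least two $J_a$ are non-zero, and $U$ is arbitrary;
\item[(ii)] $V=-\sigma^z\otimes\sigma^z$ and $U=-g\sigma^x$ with $g\neq0$.
\end{enumerate}
Then no state has the asymptotic B-W property for $(h,\beta)$, whatever the value of $\beta$. The same is true if the weights $x_1$ in the boost are shifted by a constant.
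\end{corollary}

The proof is given in Appendix~\ref{app-examples}. Replacing $h$ by $\beta h$, \textbf{we set $\beta=1$ in all proofs.}

\section{Preliminaries}\label{prelim}

\subsection{Standard subspaces and boosted translations}

We call a scalar function \emph{admissible} if it is bounded and continuous on the strip $0\leq\im z\leq\frac12$ and analytic in its interior. A vector or operator valued function is admissible if all its matrix elements are. We will use the classical uniqueness theorem \cite[Ch.~17]{Ru87}:
\begin{itemize}
\item[(U)] If $F$ is admissible and $\int_I\log|F|=-\infty$ for a bounded interval $I$ in one of the boundary lines, then $F=0$.
\end{itemize}
A closed real subspace $K$ of a Hilbert space is \emph{standard} if $K+iK$ is dense and $K\cap iK=\{0\}$. Its modular objects are defined by the polar decomposition $J\De^{1/2}$ of $\xi+i\xi'\mapsto\xi-i\xi'$, where $\xi,\xi'\in K$.

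\begin{theorem}\label{structure}{\rm\cite{Bo95,AZ05,Lo08}.}
Let $K$ be a standard subspace and $V$ a bounded operator with $VK\subset K$. Then $V(t):=\De^{-it}V\De^{it}$ extends to an admissible function with $\|V(z)\|\leq\|V\|$ and
\[
V(t+\tfrac i2)=JV(t)J,\qquad t\in\RR .
\]
\end{theorem}

We apply this to the standard subspace $K:=\overline{\M_{\rm sa}\Om}$ of $\hil_+$. The restriction of $S$ to $\hil_+$ maps $K$ into $K$. We obtain an admissible family of contractions $W(z)$ on $\hil_+$ such that, for real $t$ and $A\in\M$,
\begin{equation}\label{W}
W(t)=\De^{-it}S\De^{it},\qquad W(t)A\Om=\varphi_t(A)\Om,\qquad \varphi_t:=\al_t\,\tau\,\al_{-t}.
\end{equation}
These are the boosted translations. By (U), an operator commuting with all $W(t)$ commutes with all $W(z)$. Hence
\begin{equation}\label{MC}\tag{MC}
JW(t)J\in\{W(s):s\in\RR\}'',\qquad t\in\RR .
\end{equation}
This is our counterpart of the modularity condition of \cite{Mo18,DM20}.

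\subsection{Locality estimates}

We recall the Lieb-Robinson bound \cite{LR72,NSY19}. Consider finite volume Hamiltonians $\sum_x c_x(s)h_x$ with real, piecewise constant coefficients $|c_x(s)|\leq2$. Let $\gamma$ be the resulting evolution over a time interval of length $T$. Then for local $A$ and $Y$
\begin{equation}\label{LR}
\|[\gamma(A),Y]\|\leq C_A\|Y\|\,e^{vT-\mathrm{dist}(A,Y)} ,
\end{equation}
where dist is the distance of the supports. The constant $v$ depends only on $h$, and $C_A$ only on $h$, $\|A\|$ and the size of the support of $A$. Moreover, for $c_x=1$ the finite volume evolutions of any observable converge in norm to the time evolution $\gamma_s$ generated by $\de_h$.

Next, let $\al'$ be a $\sigma$-weakly continuous automorphism group whose generator $\de'$ is defined on $\A(\La)$, with $\La$ finite. Let $X,G\in\A(\La)$, $G=G^*$, and $X(r):=e^{irG}Xe^{-irG}$. Integrating the derivative of $r\mapsto\al'_{t-r}(X(r))$, we get
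\begin{equation}\label{Duhamel}
\|\al'_t(X)-X(t)\|\leq|t|\sup_{|r|\leq|t|}\|\de'(X(r))-i[G,X(r)]\| .
\end{equation}

\subsection{Local charges}\label{local-charges}

Choose an orthonormal basis of $M_d$ which contains $1$. Its finite tensor products form an orthonormal basis of $\A_\loc$, and we call those different from $1$ \emph{strings}. For $b\in\A_\loc$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\de_b=0$.
\item[(2)] Every string has coefficient zero in the formal sum $\sum_x\tau_x(b)$.
\item[(3)] $b=c1+\sum_{k=1}^\nu(\tau_{e_k}(y_k)-y_k)$ with $c\in\CC$ and local $y_k$.
\item[(4)] $(b,b)=0$, where $(a,b):=\sum_x\big(\tr(a^*\tau_x(b))-\tr (a^*)\tr (b)\big)$.
\end{enumerate}
Indeed, each of (2)--(4) says that the coefficients of $b$ add up to zero along every translation orbit of strings; $(b,b)$ is the sum of the squared moduli of these orbit sums. Clearly (3) implies (1). Conversely, assume (1). The finite part of $\sum_x\tau_x(b)$ made of strings which are non-trivial at a site $y$ commutes with $\A(\{y\})$ and has zero partial trace at $y$. So it vanishes, and (2) follows.

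\begin{lemma}\label{algebra}
Let $\de\in\g$.
\begin{enumerate}
\item[(a)] If $[\de_h,[\de_h,\de]]=0$, then $[\de_h,\de]=0$.
\item[(b)] If $[\de_h,\de]=0$, then $[\de_B,\de]\in\g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\de=\de_a$ and $b:=\de_h(a)$, so that $[\de_h,\de]=\de_b$.

(a) Since $\tr\circ\,\de_h=0$, the map $\de_h$ is antisymmetric for the positive semidefinite form in (4). Thus $(b,b)=-(a,\de_h(b))$. This vanishes by the Cauchy-Schwarz inequality, as $\de_h(b)$ is a null vector.

(b) By (\ref{shift}), $[\de_B,\de_a]=\de_{\de_B(a)}+i\sum_xx_1[\tau_x(b),\,\cdot\,]$. Inserting (3) and summing by parts, we see that the last term is $-\de_{y_1}$.
\end{proof}

\section{Modular analyticity and conservation laws}\label{charges}

In this section the dimension and the range of $h$ are arbitrary. The following proposition is the central step of the paper.

\begin{proposition}\label{conservation}
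If $\om$ has the asymptotic B-W property, then $[q_0,q_1]=0$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the space of functions $f(s)=\int\chi(E)e^{iEs}dE$ with $\chi\in C_0^\infty((0,\infty))$. These are Schwartz functions all of whose moments vanish, and $\mathcal T$ is stable under differentiation. They are entire, and $|f(z)|\leq C(1+|z|)^{-2}e^{-c\im z}$ for $\im z\geq0$, with some $c>0$. We fix $f\in\mathcal T$ and $A,A'\in\A_\loc$.

\smallskip
\emph{Step 1: Analyticity.} For large $n$ both $\tau^n(A)$ and $\tau^n(A')$ are in $\M$, and
\[
F_n(z):=\langle\tau^{n+1}(A')\Om,\,W(z)\,\tau^n(A)\Om\rangle
\]
is admissible and bounded by $\|A\|\|A'\|$. Moving the contour to $\im s=n/2$, we find
\begin{equation}\label{small}
\int f''(s)F_n(s/n)\,ds=O(e^{-cn/2}).
\end{equation}
Let $\al^{(m)}_t:=\tau^{-m}\al_t\tau^m$, the modular group for the cut moved by $m$ sites to the left. By (\ref{W}) and translation invariance,
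\begin{equation}\label{Fn}
F_n(t)=\big\langle A'\Om,\ \al^{(n+1)}_t\al^{(n)}_{-t}(A)\,\Om\big\rangle,\qquad t\in\RR .
\end{equation}

\smallskip
\emph{Step 2: Truncation.} Let $L:=\lceil n^\epsilon\rceil$, where $0<\epsilon<1$ will be fixed below. Put $\La_L:=[-L,L]^\nu\cap\ZZ^\nu$ and
\[
H_L:=\sum_{x\in\La_L}h_x,\qquad B_L:=\sum_{x\in\La_L}x_1h_x .
\]
For $t=s/n$ with $|s|\leq\sqrt L$ we replace $\al^{(m)}$ in (\ref{Fn}), first for $m=n$ and then for $m=n+1$, by the evolution with the Hamiltonian $G=mH_L+B_L$. We estimate the error by (\ref{Duhamel}).

The operators $X(r)$ which occur lie in $\A(\La_{2L})$. They arise from $A$ by an evolution with coefficients $|m+x_1|/n\leq2$ over a total time at most $2\sqrt L$. By (\ref{shift}) and (\ref{asymptotic}), the generator of $\al^{(m)}$ acts on them as $\de_B+m\de_h$, up to an error $O(n^{-1-\eta}L^\nu)$. The difference between $(\de_B+m\de_h)(X(r))$ and $i[G,X(r)]$ consists of $O(L^\nu)$ terms $i(m+x_1)[h_x,X(r)]$ with $x\in\La_{3L}\setminus\La_L$. By (\ref{LR}) each of them is $O(ne^{-L/2})$. So the total error is
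\[
O\big(L^{\nu+1}(n^{-2-\eta}+e^{-L/2})\big).
\]
If $\epsilon(\nu+1)<\eta$, we conclude that, uniformly in $|s|\leq\sqrt L$,
\begin{equation}\label{truncated}
F_n(s/n)=\om\big(A'^*\,U(s)AU(s)^*\big)+o(n^{-2}),
\end{equation}
where $U(s):=e^{is(K_n+H_L/n)}e^{-isK_n}$ and $K_n:=H_L+B_L/n$.

\smallskip
\emph{Step 3: Expansion to second order.} Let $Q_L:=i[B_L,H_L]$ and $Q_L(s):=e^{isH_L}Q_Le^{-isH_L}$. We have
\[
U'(s)=\frac in\,U(s)\,e^{isK_n}H_Le^{-isK_n},\qquad
e^{isK_n}H_Le^{-isK_n}=H_L+\frac1n\int_0^se^{irK_n}Q_Le^{-irK_n}dr ,
\]
and $\|e^{irK_n}-e^{irH_L}\|\leq|r|\|B_L\|/n$. The norms of $H_L$, $B_L$ and $Q_L$ are bounded by powers of $L$. Hence the Dyson expansion gives, for $|s|\leq\sqrt L$ and an exponent $\kappa\geq\nu$ depending only on $\nu$,
\[
U(s)=1+\frac{is}nH_L-\frac{s^2}{2n^2}H_L^2+\frac i{n^2}\int_0^s(s-r)Q_L(r)\,dr+O(L^\kappa n^{-3}).
\]
We fix $\epsilon$ so that also $\epsilon\kappa<1$. Then (\ref{truncated}) becomes
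\begin{equation}\label{expansion}
F_n(s/n)=P_n(s)+\frac1{n^2}\int_0^s(s-r)\,\om\big(A'^*\,i[Q_L(r),A]\big)\,dr+o(n^{-2}),
\end{equation}
uniformly in $|s|\leq\sqrt L$. Here $P_n$ is a polynomial of degree at most two, with coefficients bounded in $n$.

We integrate (\ref{expansion}) against $f''$. The three explicit terms are bounded on all of $\RR$ by a fixed polynomial in $|s|$ and $L$. Their integrals over $|s|>\sqrt L$ therefore decay faster than any power of $n$. The integral of $f''P_n$ over $\RR$ is zero. Using (\ref{small}) and integrating by parts twice, we obtain
\begin{equation}\label{limit}
\lim_{n\to\infty}\int f(s)\,\om\big(A'^*\,i[Q_L(s),A]\big)\,ds=0 .
\end{equation}
Now
\[
Q_L=\sum_{x\in\La_L}\frac i2\sum_{y\in\La_L}(y_1-x_1)[h_y,h_x].
\]
The term with index $x$ is supported near $x$ and bounded uniformly in $x$ and $L$. Away from the boundary of $\La_L$ it equals $\tau_x(p)$, cf. (\ref{current}). By (\ref{LR}), its contribution to $[Q_L(s),A]$ is at most $C\min(1,e^{v|s|-|x|})$. Thus $\|[Q_L(s),A]\|\leq C(1+|s|)^\nu$, and $i[Q_L(s),A]$ converges in norm to
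\[
D_s(A):=i\sum_x[\gamma_s(\tau_x(p)),A].
\]
By dominated convergence, (\ref{limit}) gives
\begin{equation}\label{onesided}
\int f(s)\,G_{A',A}(s)\,ds=0,\qquad G_{A',A}(s):=\om(A'^*D_s(A)),
\end{equation}
for all $f\in\mathcal T$ and all local $A,A'$.

\smallskip
\emph{Step 4: The opposite frequencies.} If $A=A^*$, the function $G_{1,A}$ is real, so it is annihilated by $\bar f$ as well as by $f$. By linearity this holds for all local $A$. Since $D_s$ is a $*$-derivation,
\[
G_{A',A}=G_{1,A'^*A}-\overline{G_{A,A'}} .
\]
Both terms on the right are annihilated by $\bar f$ for all $f\in\mathcal T$. Together with (\ref{onesided}), this shows that the Fourier transform of $G_{A',A}$ is supported at the origin. In view of its growth, $G_{A',A}$ is a polynomial of degree at most $\nu$.

By (\ref{LR}), the series for $D_s(A)$ can be differentiated term by term. Its derivative of order $\nu+1$ at $s=0$ is $\de_b(A)$ with $b:=\de_h^{\nu+1}(p)$. As $A'$ is arbitrary, $\de_b(A)\Om=0$. Every local operator can be translated into $\M$, for which $\Om$ is separating, so $\de_b(A)=0$. Thus the $(\nu+1)$-fold commutator of $\de_h$ with $\de_p$ vanishes. Applying Lemma~\ref{algebra}~(a) $\nu$ times, we get $[\de_h,\de_p]=0$.
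\end{proof}

The higher conservation laws follow algebraically, cf. \cite{Ho25}.

\begin{proposition}\label{hierarchy}
If $[q_0,q_1]=0$, then all $q_k$ belong to $\g$ and commute with each other.
\end{proposition}
\begin{proof}
Put $c_{a,b}:=[q_a,q_b]$. By the Jacobi identity,
\begin{equation}\label{Jacobi}
[\de_B,c_{a,b}]=c_{a+1,b}+c_{a,b+1}.
\end{equation}
Suppose that $c_{a,b}=0$ for $a+b\leq\ell$, which holds for $\ell=1$. By Lemma~\ref{algebra}~(b), $q_0,\dots,q_{\ell+1}\in\g$. By (\ref{Jacobi}),
\[
c_{a,\ell+1-a}=(-1)^aD,\qquad D:=[\de_h,q_{\ell+1}]\in\g .
\]
It remains to show that $D=0$. If $\ell$ is odd, take $a=(\ell+1)/2$.

If $\ell$ is even, write $\ell+2=2m$ with $m\geq2$, and put $u_a:=(-1)^ac_{a,2m-a}$. Then (\ref{Jacobi}) gives $u_a-u_{a+1}=[\de_B,D]$. Since $u_m=0$,
\[
(m-1)[\de_B,D]=u_1=-[q_1,q_{\ell+1}]\in\g .
\]
So both $D$ and $[\de_B,D]$ commute with $\tau$. By (\ref{shift}) this means $[\de_h,D]=0$, and Lemma~\ref{algebra}~(a) gives $D=0$.
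\end{proof}

\section{Yang-Baxter equation and crossing}\label{YB}

From now on we consider a nearest neighbour chain. The bond $\{0,1\}$ has weight zero in the boost, so $\de_B$ preserves $\A_+\cap\A_\loc$. For $X\in M_d$ we write $X_1$ for its copy at site $1$. Up to and including Proposition~\ref{crossing} we assume that $\om$ has the B-W property.

\begin{lemma}\label{invariance}
$\al$ restricts to a group of automorphisms of $\A_+$ with norm continuous orbits.
\end{lemma}

This is a Lieb-Robinson estimate for linearly growing couplings, see Appendix~\ref{app-LR}. We now show that the boosted translations commute.

\begin{proposition}\label{commute}
On $\hil_+$ we have $SW(t)=W(t)S$, and on $\A_+$ we have $\varphi_s\varphi_t=\varphi_t\varphi_s$, for all real $s,t$.
\end{proposition}
\begin{proof}
Consider first the formal power series $\phi_t:=e^{t\de_B}\tau e^{-t\de_B}$ of maps of $\A_\loc$. By (\ref{shift}), $\de_B\tau-\tau\de_B=\de_h\tau$, and so
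\begin{equation}\label{formalODE}
\frac{d}{dt}\phi_t=\Big(\sum_{k\geq0}\frac{t^k}{k!}q_k\Big)\phi_t,\qquad\phi_0=\tau .
\end{equation}
By Propositions~\ref{conservation} and \ref{hierarchy}, all $q_k$ commute with $\tau$. Hence so do all coefficients of $\phi_t$.

We do not know that this series converges, but we can bound its remainders. For $A\in\A([1,m])$ we have $\de_B(A)\in\A([1,m+1])$ and $\|\de_B(A)\|\leq2\|h\|m^2\|A\|$. Therefore, if $a+b=n$,
\[
\|\de_B^a\tau\de_B^b(A)\|\leq(2\|h\|)^n\prod_{k=1}^n(m+k)^2\,\|A\|\leq4^m(8\|h\|)^n(n!)^2\|A\| .
\]
We apply Taylor's formula to $\al_{-t}(A)$, and then to each $\al_t(\tau\de_B^b(A))$ with $b<n$. This shows that $\varphi_t(A)$ differs from the part of $\phi_t(A)$ of degree less than $n$ by at most
\begin{equation}\label{Taylor}
\sum_{a+b=n}\frac{|t|^n}{a!\,b!}\|\de_B^a\tau\de_B^b(A)\|\leq4^m\|A\|\,(16\|h\||t|)^n\,n!\,.
\end{equation}
The Taylor polynomials cancel in $\varphi_t\tau(A)-\tau\varphi_t(A)$. Choosing $n$ to be the integer part of a small constant times $1/|t|$, we obtain
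\[
\|\varphi_t\tau(A)-\tau\varphi_t(A)\|\leq Ce^{-c/|t|}
\]
for small $t$, with $c>0$. The function $1/|t|$ is not integrable at zero. By (U), the admissible function $z\mapsto(W(z)S-SW(z))A\Om$ vanishes identically, which proves the first claim.

As $\Om$ is separating, it follows that $\varphi_t\tau=\tau\varphi_t$. Conjugating the relation $\varphi_{t-s}\tau=\tau\varphi_{t-s}$ with $\al_s$ gives the second claim.
\end{proof}

For each $t$ we split off the boosted first site by means of the isomorphism
\begin{equation}
\theta_t:M_d\otimes\A_+\to\A_+,\qquad\theta_t(X\otimes A):=\al_t\big(X_1\,\tau(\al_{-t}(A))\big)=\al_t(X_1)\,\varphi_t(A).
\end{equation}
We iterate it, setting $\theta_{s,t}:=\theta_s\circ(\id\otimes\theta_t)$ and $\theta_{r,s,t}:=\theta_r\circ(\id\otimes\theta_{s,t})$. The $R$-matrix is the discrepancy between the two orders in which two sites can be split off.

\begin{proposition}\label{Rmatrix}
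There is a unique continuous function $R:\RR\to SU(d^2)$ with $R(0)=1$ and
\begin{equation}\label{exchange}
\theta_{s,t}=\theta_{t,s}\circ(\Ad R(s-t)\otimes\id).
\end{equation}
It satisfies $R(t)R(-t)=1$, the Yang-Baxter equation (\ref{YBE}), and $R'(0)=i(h-\tr h)$.
\end{proposition}
\begin{proof}
We have $\theta_{s,t}(1\otimes1\otimes A)=\varphi_s\varphi_t(A)$. By Proposition~\ref{commute}, the automorphism $\theta_{t,s}^{-1}\theta_{s,t}$ of $M_d\otimes M_d\otimes\A_+$ is the identity on the last factor. As $\A_+$ has trivial centre, the relative commutant of this factor is $M_d\otimes M_d$. So the automorphism has the form $\Ad u\otimes\id$ with $u$ unitary. It depends only on $s-t$, because $\al_r\theta_t=\theta_{t+r}(\id\otimes\al_r)$. By Lemma~\ref{invariance} it is continuous in $s-t$. We define $R$ by lifting this path from the projective unitary group to $SU(d^2)$.

Using (\ref{exchange}) twice, we see that $R(t)R(-t)$ is a scalar. Next, (\ref{exchange}) gives
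\[
\theta_{r,s,t}=\theta_{s,r,t}\circ\Ad R_{12}(r-s)=\theta_{r,t,s}\circ\Ad R_{23}(s-t).
\]
There are two ways to reverse the order of $r,s,t$ by three such exchanges. Comparing them, we find that
\[
R_{12}(s-t)R_{23}(r-t)R_{12}(r-s)\quad\text{and}\quad R_{23}(r-s)R_{12}(r-t)R_{23}(s-t)
\]
agree up to a scalar. In both cases the scalar is a root of unity of fixed order, since all determinants are one. By continuity it equals $1$.

Finally, let $Z=X\otimes Y$, identified with an operator on the sites $1,2$. Then
\[
\theta_{0,t}(Z\otimes1)=X_1\,\tau\al_t(Y_1),\qquad\theta_{t,0}(Z\otimes1)=\al_t\big(X_1\,\tau\al_{-t}(Y_1)\big).
\]
The derivatives at $t=0$ are $i[h_2,Z]$ and $i[h_1+2h_2,Z]-i[h_2,Z]$, respectively. Their difference is $i[h_1,Z]$. By (\ref{exchange}), $\Ad R(t)$ has the derivative $i[h,\,\cdot\,]$ at zero. The condition $\det R=1$ fixes the additive constant in $R'(0)$.
\end{proof}

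To continue $R$ to complex arguments we insert an operator at the first site. If $X=X^*$, then $X_1S$ maps $K$ into $K$, since $X_1$ commutes with $\tau(\M)$. By Theorem~\ref{structure} and linearity in $X$, we obtain admissible functions $W^X$, $X\in M_d$, with
\begin{equation}\label{WX}
W^X(t)A\Om=\theta_t(X\otimes A)\Om,\qquad W^X(t+\tfrac i2)=J\al_t(X_1^*)J\cdot JW(t)J .
\end{equation}
We define linear maps $\psi_z,\chi_z:M_d\otimes M_d\to\hil_+$ by
\[
\psi_z(X\otimes Y):=W^X(z)W^Y(0)\Om,\qquad\chi_z(Y\otimes X):=W^Y(0)W^X(z)\Om .
\]
They are admissible in $z$. We consider the following linear system for an unknown $T\in M_d\otimes M_d$:
\begin{equation}\label{system}
\psi_z(ZT)=\chi_z(TZ)\qquad\text{for all }Z\in M_d\otimes M_d .
\end{equation}

\begin{proposition}\label{continuation}
For every $t_0\in\RR$ there is an admissible function $\widehat R$ with $\widehat R(t_0)\neq0$ and $\widehat R(t)\in\CC R(t)$ for real $t$. It solves (\ref{system}) on the closed strip. Moreover, $R$ is real analytic.
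\end{proposition}
\begin{proof}
For real $t$ we have $\psi_t(Z)=\theta_{t,0}(Z\otimes1)\Om$ and $\chi_t(Z)=\theta_{0,t}(Z\otimes1)\Om$. Hence $\chi_t$ is injective and $\psi_t=\chi_t\circ\Ad R(t)$. So (\ref{system}) reads $ZTR(t)^*=R(t)^*TZ$ for all $Z$, and its space of solutions is $\CC R(t)$.

Taking scalar products with vectors of $\hil_+$, we turn (\ref{system}) into scalar equations for $d^4$ unknowns, with admissible coefficients. Choose $d^4-1$ of them which are linearly independent at $t_0$. Let $\widehat R(z)$ be the vector of signed maximal minors of this subsystem. It is admissible and non-zero at $t_0$. At a real point $t$ it either vanishes or spans the kernel of the subsystem, which contains $R(t)$. Thus $\widehat R(t)\in\CC R(t)$. So $\widehat R$ solves the full system on the real line, and by (U) on the closed strip.

On a small upper half-disc centred at $t_0$ the matrix $\widehat R$ is invertible. For a suitable branch of the root, $(\det\widehat R)^{-1/d^2}\widehat R$ equals $R$ on the real diameter. As $R$ is unitary, the reflection $R(z):=(R(\bar z)^*)^{-1}$ continues it analytically to the full disc.
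\end{proof}

\begin{proposition}\label{crossing}
Suppose that $\om$ has the Reeh-Schlieder property. Let $T$ solve (\ref{system}) at $z=t+\frac i2$, with $t$ real. Then $T^\times$ is a scalar multiple of a unitary.
\end{proposition}
\begin{proof}
Now $\hil_+=\hil$, so $\widetilde W:=JW(t)J$ is a unitary fixing $\Om$. By Proposition~\ref{commute} and (\ref{MC}), it commutes with $S$. Put $\widetilde X:=J\al_t(X_1^*)J$. The map $X^{\mathsf T}\mapsto\widetilde X$, where $X^{\mathsf T}$ is the transpose, is a unital $*$-homomorphism of $M_d$. We call its image $\widetilde\D$, and set $\D:=\A(\{1\})$.

We write $U[\N]$ for $U\N U^*$. If a von Neumann algebra $\N$ contains a unital copy $\D_0$ of $M_d$ with relative commutant $\N_0$, we write $\N=\D_0\otimes\N_0$. Thus $\M=\D\otimes S[\M]$. Conjugation with $J\De^{-it}$ gives
\[
\M'=\widetilde\D\otimes\widetilde W[\M'] .
\]
Let $\N:=\widetilde W[\M]$. The last relation shows that $\widetilde\D\subset\N$ and $\M=\N\cap\widetilde\D'$, that is, $\N=\widetilde\D\otimes\M$. On the other hand, $\N=\widetilde W[\D]\otimes S[\N]$, because $\widetilde W$ commutes with $S$. So we have two decompositions
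\begin{equation}\label{two}
\N=\widetilde\D\otimes\D\otimes S[\M]=\widetilde W[\D]\otimes S[\widetilde\D]\otimes S[\M].
\end{equation}
They give two unital $*$-homomorphisms of $M_d\otimes M_d$ into $\mathcal C:=\N\cap S[\M]'$, namely
\[
\iota_1(X^{\mathsf T}\otimes Y):=\widetilde X\,Y_1,\qquad\iota_2(Y\otimes X^{\mathsf T}):=\widetilde WY_1\widetilde W^*\cdot S\widetilde XS^* .
\]
By (\ref{two}), $\mathcal C$ is the tensor product of the image of $\iota_1$ with the centre of $S[\M]$. Any character of this centre defines a $*$-homomorphism $\mathrm{ev}:\mathcal C\to M_d\otimes M_d$ with $\mathrm{ev}\circ\iota_1=\id$. Then $\mathrm{ev}\circ\iota_2=\Ad u$ for some unitary $u\in M_d\otimes M_d$.

By (\ref{WX}) we have $W^X(z)=\widetilde X\widetilde W$, and hence
\[
\psi_z(X\otimes Y)=\iota_1(X^{\mathsf T}\otimes1)\,\iota_2(Y\otimes1)\,\Om,\qquad
\chi_z(Y\otimes X)=\iota_1(1\otimes Y)\,\iota_2(1\otimes X^{\mathsf T})\,\Om .
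\]
Since $\Om$ is separating for $\N$, (\ref{system}) is an identity between elements of $\mathcal C$. We apply $\mathrm{ev}$ to it and multiply by $u$ from the right. Let $w$ be defined by $w^\times=u$. By (\ref{crossed}), the two operators above become
\[
(X^{\mathsf T}\otimes1)\,u\,(Y\otimes1)=\big(w\,(X\otimes Y)\big)^\times,\qquad
(1\otimes Y)\,u\,(1\otimes X^{\mathsf T})=\big((Y\otimes X)\,w\big)^\times .
\]
So (\ref{system}) implies $wZT=TZw$ for all $Z$. Inserting matrix units for $Z$, we get $w\otimes T=T\otimes w$. As $w\neq0$, it follows that $T\in\CC w$, that is, $T^\times\in\CC u$.
\end{proof}

By (U), $\widehat R$ is non-zero almost everywhere on the upper edge of the strip. This completes the proof of Theorem~\ref{main2}.

For the last statement of Theorem~\ref{main1} we drop the B-W property and repeat the construction of $R$ with formal power series.

\begin{proposition}\label{formal}
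A nearest neighbour chain with $[q_0,q_1]=0$ is Yang-Baxter integrable.
\end{proposition}
\begin{proof}
We replace $\A_+$ by the algebra of formal power series in $r,s,t$ with coefficients in $\A_+\cap\A_\loc$, and $\al_t$ by $e^{t\de_B}$. By Proposition~\ref{hierarchy} and (\ref{formalODE}), $\phi_t$ commutes with $\tau$, and hence with $\phi_s$. As in Proposition~\ref{Rmatrix}, $\theta_{0,t}^{-1}\theta_{t,0}$ reduces to a $\CC[[t]]$-linear $*$-automorphism of $(M_d\otimes M_d)[[t]]$ which is the identity at $t=0$. By the Skolem-Noether theorem over the local ring $\CC[[t]]$, it equals $\Ad R(t)$ for a unique series $R$ with $R(0)=1$ and $\det R=1$. By uniqueness, $R^*R=1$. The rest of the proof of Proposition~\ref{Rmatrix} applies without change. It gives $R(t)R(-t)=1$, (\ref{YBE}) and $R'(0)=i(h-\tr h)$ as formal identities.

It remains to prove convergence. The series $x:=R'R^{-1}$ is traceless. The derivative of (\ref{YBE}) at $s=0$ is
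\[
R_{23}\,x_{12}\,R_{12}-x_{23}\,R_{23}R_{12}=i\,(h_{12}R_{23}R_{12}-R_{23}R_{12}h_{23}),
\]
where all $R$ are taken at $t$. For $R=1$ the left-hand side is $x\otimes1-1\otimes x$, an injective linear function of the traceless matrix $x$. For $R$ near $1$ this linear function therefore has a left inverse depending analytically on $R$. So our series solves an equation $R'=\Phi(R)$, $R(0)=1$, with $\Phi$ analytic near $1$ and determined by $h$. The formal solution of such an equation is unique, and it converges by Cauchy's existence theorem.
\end{proof}

\begin{remark}\rm
The last argument shows that $h$ determines $R$ up to a scalar factor. Theorem~\ref{main2}~(iii) is therefore a finite-dimensional test for $\beta$. For example, let $h$ be the flip $\Pi$ on $\CC^d\otimes\CC^d$. Then $\widehat R(z)$ is proportional to $1+iz\Pi$, and $(1+iz\Pi)^\times=\Pi(dE+iz)$, where $E$ is the projection onto the line spanned by $\sum_a|a\,a\rangle$. This is a multiple of a unitary exactly when $\im z=d/2$. So a state with the B-W and Reeh-Schlieder properties must have $\beta=d$. For $h=-\Pi$ there is no such state.
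\end{remark}

\section{Conclusion and outlook}

We have shown that the lattice Bisognano-Wichmann formula can be exact only for integrable models. The inclusion of one half-space algebra in the next makes the boosted translations analytic in a strip. Far from the cut this confines the frequencies of the energy current to a half-line, and self-adjointness then forces the current to be conserved. For chains, the boosted translations commute, and their exchange defines an $R$-matrix. The relation (\ref{MC}) carries this commutativity over to the opposite half-chain, which yields crossing-unitarity.

We have not proved a converse, and we do not claim that every crossing-unitary $R$-matrix has a state with the B-W property. It would be interesting to decide this from the $R$-matrix alone. Our results are also compatible with the numerical success of (\ref{ansatz}) as an approximation. They show that, without a conserved current, the corrections cannot decay like $n^{-1-\eta}$ with the distance from the cut. Their true size remains to be determined.

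\appendix

\section{Proof of Lemma \ref{invariance}}\label{app-LR}

Let $A\in\A([1,m])$, $L>m$, $G:=\sum_{j=1}^{L-1}jh_j$ and $A(r):=e^{irG}Ae^{-irG}$. We consider $r\geq0$; negative times are treated alike. Put
\[
\epsilon_l(r):=\sup\{\|[A(r),Y]\| : Y\in\A([l+1,\infty)),\ \|Y\|\leq1\}.
\]
Let $m\leq l<L$. The evolution with the Hamiltonian $G_0:=G-lh_l$ preserves $\A([l+1,\infty))$. If $Y(r)$ evolves with $G_0$, then
\[
\frac d{dr}[A(r),Y(r)]=i\big[G_0,[A(r),Y(r)]\big]+il\,\big[[h_l,A(r)],Y(r)\big].
\]
The first term generates a norm preserving flow, and $\epsilon_l(0)=0$. Hence
\[
\epsilon_l(r)\leq2l\|h\|\int_0^r\epsilon_{l-1}(r')\,dr' .
\]
Starting from $\epsilon_{m-1}\leq2\|A\|$, we get $\epsilon_{L-1}(r)\leq2\|A\|\binom{L-1}{m-1}(2\|h\|r)^{L-m}$.

By the B-W property, $\de_\om(A(r))-i[G,A(r)]=iL[h_L,A(r)]$. So (\ref{Duhamel}) gives
\[
\|\al_t(A)-A(t)\|\leq L\binom{L-1}{m-1}(2\|h\||t|)^{L-m+1}\|A\| .
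\]
If $2\|h\||t|<1$, this tends to zero as $L\to\infty$. Thus $\al_t(\A_+)\subset\A_+$ for such $t$, and then for all $t$ by the group property. Continuity follows from $\|\al_t(A)-A\|\leq|t|\|\de_B(A)\|$ for local $A$.

\section{Proof of Corollary \ref{examples}}\label{app-examples}

Let $T$ run over the one-site and bond terms of the Hamiltonian, and let $c_T$ be the first coordinate of the site or of the midpoint of the bond. Then $q_0$, $\de_B$ and $q_1$ are the derivations given by the formal sums
\[
H=\sum_TT,\qquad B=\sum_Tc_TT,\qquad Q=\sum_{\{T,T'\}}(c_T-c_{T'})\,i[T,T'] .
\]
A constant shift of the weights is an offset in the sense of the comment after Definition~\ref{BW}, and it does not change $Q$. By Theorem~\ref{main1} and Sect.~\ref{local-charges}, it suffices to find a string with a non-zero coefficient in $[H,Q]$.

(i) Consider the four sites $0$, $e_2$, $2e_2$, $2e_2+e_1$. They contain exactly three bonds, which form a path. Let $V_1,V_2,V_3$ be the corresponding terms; their weights are $0,0,\frac12$. A string supported on exactly these sites can arise only from a double commutator of $V_1,V_2,V_3$. Since $V_1$ has the same weight as $V_2$ and commutes with $V_3$, the only contribution is a non-zero multiple of
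\[
[V_1,[V_2,V_3]]=\sum_{a,b,c}J_aJ_bJ_c\;s^a\otimes[s^a,s^b]\otimes[s^b,s^c]\otimes s^c .
\]
All tensor factors are traceless, and the non-zero summands are linearly independent. The summand with $a=c\neq b$ is non-zero if $J_aJ_b\neq0$.

(ii) Here $Q=g\sum_x(\sigma^z_x\sigma^y_{x+e_1}-\sigma^y_x\sigma^z_{x+e_1})$. The string $\sigma^x_0\sigma^z_{e_1}\sigma^z_{e_2}$ arises in $[H,Q]$ from the commutator $[\sigma^z_0\sigma^z_{e_2},\sigma^y_0\sigma^z_{e_1}]$ and from no other term.

\end{document}
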